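\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Op}{Op}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CI}{\mathcal{C}^\infty}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\pp}{\mathfrak{p}}

\title{The diffractive wave trace at conjugate cone points}
\author{Claude}
\date{Autonomous unpublished manuscript}

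\begin{document}

\begin{abstract}
We study the trace of the half-wave group on a compact manifold with conic singularities whose cone points may be conjugate. With no hypothesis on the geodesics, we reduce the part of the trace due to the cone points to traces of operators on the links. For a clean family of closed geodesics satisfying a transversality condition, which allows geometric passages through the cone points, we obtain a complete expansion and compute its leading term. When transversality fails, we show that powers of $\la/\log\la$ appear at leading order. For strictly diffractive geodesics we also treat arbitrarily degenerate conjugacy. This extends the trace formula of Ford and Wunsch.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $(X,g)$ be a compact conic manifold of dimension $n\geq2$, let $\Delta$ be its Friedrichs Laplacian, and let $\U(t)=e^{-it\sqrt\Delta}$. Ford and Wunsch \cite{FW} found the leading singularity of $\Tr\U(t)$ at the length of a closed geodesic through the cone points under two hypotheses: the geodesic is strictly diffractive, and its cone points are not conjugate. Here we remove the second hypothesis and weaken the first. Conjugate cone points can produce families of closed geodesics. For a clean, transversal family $\Gamma$ of dimension $d$ and length $L$, with $k$ diffractions, we find a singularity $\int e^{-i(t-L)\la}a(\la)\,d\la$ whose amplitude has a complete expansion beginning with
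\[
 C_\Gamma\,\la^{-\frac{k(n-1)-d}{2}}\int_\Gamma\prod_{j=1}^k\bD(q_j^+,q_j^-)\,d\mu .
\]
Here $\bD$ is the diffraction coefficient and $\mu$ is a density built from Jacobi fields. The family may include geometric passages, where $\bD$ is singular, so the integrand is a distribution.

The model for such a result is the theorem of Duistermaat and Guillemin \cite{DG}, which gives a complete expansion at every clean family of closed geodesics on a smooth manifold. Diffraction was analyzed on product cones by Cheeger and Taylor \cite{CT} and on general conic manifolds by Melrose and Wunsch \cite{MW}. Wunsch \cite{Wun} deduced the Poisson relation and asked whether a trace formula with complete expansions holds. Hillairet \cite{Hil} treated flat surfaces, allowing one geometric passage, and Ford, Hassell and Hillairet \cite{FHH} allowed two; see also \cite{BPS}. Flat surfaces have no conjugate points. On curved manifolds, conjugacy is excluded both in \cite{FW} and in the later work on resonances \cite{HW}. Yang \cite{Yan} proved that the diffracted wave on a product cone has a one-step expansion.

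Our starting point is a formula that needs no hypothesis on the geodesics. We write $Y=\partial X$ for the union of the links.

\begin{theorem}\label{thm:links}
For every compact conic manifold and every $L>0$ we have, modulo $\CI((0,L+1))$,
\begin{equation}\label{eq:links}
 \Tr\U(t)\equiv\tau(t)+\sum_{k\geq1}\frac{t}{2\pi k}\int_1^\infty e^{-it\la}\,\Tr_{L^2(Y)}\big(T(\la)S(\la)\big)^k\,d\la ,
\end{equation}
where finitely many $k$ suffice. The term $\tau$ is a finite sum of traces of classical Fourier integral operators along geodesics that avoid the cone points. The operator $T(\la)$ is a semiclassical Fourier integral operator quantizing the flow between small spheres about the cone points. The operator $S(\la)$ describes scattering inside these spheres, and is given to all orders by Propositions~\ref{prop:low} and~\ref{prop:high}.
\end{theorem}

The idea of reducing to a Poincar\'e section is due to Bogomolny \cite{Bog}; the smooth theory is the quantum monodromy of Sj\"ostrand and Zworski \cite{SZ}. In our setting $S(\la)$ is not a semiclassical Fourier integral operator, because the classical scattering map is discontinuous at zero angular momentum.

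To evaluate \eqref{eq:links} we need some geometry. Near $Y$ the metric is $dx^2+x^2h(x)$. Put $h_0=h(0)$ and
\[
 \nu=\Big(\Delta_{h_0}+\frac{(n-2)^2}{4}\Big)^{1/2},\qquad
 p(y,\eta)=\partial_x|\eta|^2_{h(x)}\big|_{x=0}.
\]
Let $\bD$ be the kernel of $e^{-i\pi\nu}$ with respect to the volume of $h_0$. Its canonical transformation is the time-$\pi$ geodesic flow $\kappa_0$ on $T^*Y\setminus0$.

A \emph{segment} is a geodesic from a point $q\in Y$ to a point $q'\in Y$ which otherwise lies in $X^\circ$. If $q$ is moved in the direction $v$, then to first order the geodesic arrives with an angular momentum $Wv\in T^*_{q'}Y$. If $Wv=0$, its endpoint moves in a direction $Vv\in T_{q'}Y$. The two cone points are conjugate when $\ker W\ne0$. The segment is \emph{clean} if the nearby segments form a manifold $Z$ of dimension $\dim\ker W$. Parametrizing $Z$ by $q$, we give it the density
\begin{equation}\label{eq:mu}
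 \mu_Z=|\det V|^{1/2}\,|{\det}'W|^{-1/2}\,d\mathrm{vol}_Z .
\end{equation}
Here $\det'$ is the product of the nonzero singular values, and all three factors are computed with $h_0$.

A \emph{marked closed geodesic} is a sequence of segments $\gamma_1,\dots,\gamma_k$, where $\gamma_j$ runs from $q_j^+$ to $q_{j+1}^-$, the points $q_j^\pm$ lie in the same component of $Y$, and indices are cyclic. A \emph{clean family} is a compact connected component $\Gamma=Z_1\times\dots\times Z_k$ of the set of such sequences, all of whose segments are clean. Let $L$ be its length, $d$ its dimension, $m$ the sum of the Morse indices of its segments, and $\mu$ the product density. Set
\[
 \alpha=\frac{k(n-1)-d}{2},\qquad
 C_\Gamma=\frac{L}{2\pi k}\,(2\pi)^\alpha\,e^{i\pi\alpha/2}\,i^{-k-m}.
\]

Let $\K$ be the set of geodesics in $\Gamma$ together with covectors $\eta_j^\pm\in T^*_{q_j^\pm}Y$, not all zero, such that for every $j$
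\begin{equation}\label{eq:K}
\begin{gathered}
 \eta_j^-=\eta_j^+=0\quad\text{or}\quad(q_j^+,\eta_j^+)=\kappa_0(q_j^-,\eta_j^-),\\
 \eta_j^+(v)=\eta_{j+1}^-(V_jv)\quad\text{for all }v\in\ker W_j .
\end{gathered}
\end{equation}
These are the first-order conditions on the angular momenta of a nearby closed geodesic that misses a cone point. We call $\Gamma$ \emph{transversal} if $\K=\emptyset$. Strictly diffractive families are transversal. On $\K$ we put
\[
 \pp=\sum_{j=1}^k\big(p(q_j^-,\eta_j^-)+p(q_j^+,\eta_j^+)\big).
\]

The \emph{contribution} of $\Gamma$ is the part of the $k$-th term of \eqref{eq:links} microlocalized near $\Gamma$ (see Section~\ref{sec:loc}). We write it as
\begin{equation}\label{eq:contribution}
 \frac tL\int_1^\infty e^{-i(t-L)\la}a_\Gamma(\la)\,d\la .
\end{equation}

\begin{maintheorem}
Let $\Gamma$ be a clean family.
\begin{enumerate}[(a)]
\item If $\Gamma$ is transversal, then its contribution is conormal to $t=L$, and
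\[
 a_\Gamma(\la)\sim\la^{-\alpha}\sum_{j=0}^\infty\sum_{l=0}^j a_{jl}\,\la^{-j}(\log\la)^l,\qquad
 a_{00}=C_\Gamma\int_\Gamma\prod_{j=1}^k\bD(q_j^+,q_j^-)\,d\mu .
\]
The integrand is defined as the pullback of a distribution.
\item Suppose instead that $\K\neq\emptyset$, that none of the $\eta_j^\pm$ nor $\pp$ vanishes anywhere on $\K$, and that the manifolds defined by the two lines of \eqref{eq:K} meet cleanly in dimension $e$. Then
\[
 a_\Gamma(\la)=\la^{-\alpha}\Big(\frac{\la}{\log\la}\Big)^{\frac\alpha2+\frac e4}
 \Big(C_\Gamma\int_\K e^{-i\pp/4}\,\omega+o(1)\Big),
\]
where $\omega$ is the homogeneous density defined by \eqref{eq:omega}. The oscillatory integral over each component of $\K$ is nonzero.
\end{enumerate}
In both cases $\Gamma$ is isolated among closed geodesics. If every closed geodesic of length $L$ that meets $Y$ lies in a family of type (a) or (b), then there are finitely many of these families. Near $L$ and modulo smooth functions, $\Tr\U(t)$ is then the sum of their contributions and of the interior term $\Tr(A_L\U(t))$.
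\end{maintheorem}

Here $A_L\in\Psi^0_c(X^\circ)$ is a microlocal cutoff to a small neighborhood of the closed geodesics of length $L$ that avoid $Y$, equal to the identity near them.

For $d=0$, transversal means strictly diffractive. A geodesic of primitive length $L_0$ has $kL_0/L$ markings, and $|\det W_j|=\operatorname{length}(\gamma_j)^{n-1}\Theta_j$ in the notation of \cite{FW}. Part (a) therefore recovers the theorem of \cite{FW}, with the relative error $\la^{-1/2+0}$ improved to $\la^{-1}\log\la$. (Our power of $2\pi$ is $\frac{k(n-1)}2-1$; the arXiv version of \cite{FW} prints $\frac{kn}2$.)

One might hope that every isolated clean family has an expansion as in (a). Part (b) shows that this is false, even for the analytic surface $dx^2+x^2(1-x)^2d\theta^2$; see Section~\ref{sec:examples}. For strictly diffractive geodesics, on the other hand, cleanliness can be dropped.

\begin{theorem}\label{thm:degenerate}
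Suppose that every closed geodesic of length $L$ that meets $Y$ is strictly diffractive. Near $L$ and modulo smooth functions, $\Tr\U(t)-\Tr(A_L\U(t))$ is a finite sum of terms \eqref{eq:contribution}. Each is attached to a marked closed geodesic $\gamma$ and has amplitude
\begin{equation}\label{eq:degenerate}
 \la^{-\frac{k(n-1)-N}{2}}\int_{\R^N}e^{i\la(\psi_1(v_1)+\dots+\psi_k(v_k))}\,c(v,\la)\,dv .
\end{equation}
Here $v_j\in\R^{N_j}$, $N_j=\dim\ker W_j$, $N=\sum N_j$, and $\psi_j=O(|v_j|^3)$ is real and smooth. The function $c$ has an expansion in $\CI_c$ with terms $\la^{-j}(\log\la)^lc_{jl}(v)$, $l\leq j$. Moreover:
\begin{enumerate}[(i)]
\item If $g$ and $x$ are real analytic in the interior, then \eqref{eq:degenerate} has a complete expansion in rational powers of $\la$ and nonnegative integer powers of $\log\la$.
\item Let $n=2$, and suppose that at $\gamma_j$ the angular momentum on arrival vanishes to exact order $r_j-1$ as a function of the initial point. Then $\gamma$ contributes the amplitude $\la^{-\sum1/r_j}\big(c_\gamma\prod_j\bD(q_j^+,q_j^-)+o(1)\big)$, with $c_\gamma\neq0$.
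\end{enumerate}
\end{theorem}

Theorem~\ref{thm:links} also covers the remaining closed geodesics with geometric passages, but we do not evaluate their contributions.

Section~\ref{sec:geometry} collects the geometric facts that we use. Section~\ref{sec:single} describes $S(\la)$ at all angular frequencies, and Section~\ref{sec:links} proves Theorem~\ref{thm:links}. The other two theorems are proved in Section~\ref{sec:families}, using an interpolation lemma from Appendix~\ref{sec:appendix}.

\subsection*{Notation}
We write $D=-i\partial$ and $H=\sqrt\Delta$. Operators act on half-densities, which on $Y$ are trivialized by $h_0$. If $K$ commutes with time translations, then $K(\la)$ is defined by $K(e^{-it\la}f)=e^{-it\la}K(\la)f$. We use freely the standard calculus of wavefront sets and Fourier integral operators \cite{Hor,Zwo}.

\section{Conic geometry}\label{sec:geometry}

\subsection{Operators and domains}
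Near $Y$ we write a half-density as $u(x)|dx|^{1/2}$, with $u(x)$ a half-density on $Y$. Then
\begin{equation}\label{eq:Lap}
 \Delta=D_x^2+x^{-2}A(x),\qquad A(0)=\nu^2-\tfrac14 ,
\end{equation}
where $A(x)$ is a smooth family of differential operators on $Y$ with principal symbol $|\eta|^2_{h(x)}$.

Let $\D_s$ be the scale of domains of $\Delta^{s/2}$. Cone points have zero capacity, so $\D_1$ consists of all elements of $L^2$ with finite Dirichlet energy, and $\CI_c(X^\circ)$ is dense in it. Hardy's inequality gives $x^{-1/2}L^2\subset\D_{-1}$. Over $X^\circ$, the operator $H$ is a classical pseudodifferential operator \cite{Loy}, \cite[\S1.1]{FW}.

A diffractive geodesic may leave a cone point in any direction. We use the propagation theorem of \cite{MW} in the following form (see \cite[\S\S3--4]{Wun} and \cite[\S7]{FW}). Let each of $A_1,A_2$ be an element of $\Psi^0_c(X^\circ)$ or a cutoff function near $Y$. If no diffractive geodesic with length in a compact interval $I$ runs from the microsupport of $A_1$ to that of $A_2$, then $A_2\U(t)A_1$ maps $\D_{-\infty}$ to $\D_\infty$, smoothly in $t\in I$.

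\subsection{Geodesics near a cone point}
The closed diffractive geodesics of a given length form a compact set \cite[\S2]{Wun}. In the collar, a unit covector $\xi\,dx+\eta\,dy$ satisfies $\xi^2+x^{-2}|\eta|^2_{h(x)}=1$, and $(y,\eta)$ follows the Hamilton field of $\frac12x^{-2}|\eta|^2_{h(x)}$. It follows that $(x^2)''=2+O(x)$, and that the logarithmic derivative of $|\eta|_{h(x)}$ is $O(|\dot x|)$.

Fix a small $x_0$ and let $\Sigma=\{x=x_0\}$. An \emph{entry} of a geodesic is an inward crossing of $\Sigma$, and $\eta$ is its angular momentum. If $\eta\ne0$, the geodesic passes at a distance comparable to $|\eta|$ from the cone point. It then leaves through $\Sigma$ at a point $\kappa(y,\eta)\in T^*Y$, and $|\eta|$ changes by a factor less than $2$.

Let $\kappa_b(y,\eta)$ be $\kappa(y,b\eta)$ with its fiber variable divided by $b$. Then $\kappa_b\to\kappa_0$ as $b\to0$; see \cite{MW} or the proof of Proposition~\ref{prop:high}. A passage through a cone point is \emph{geometric} if $q^-$ and $q^+$ are joined by a geodesic of length $\pi$ in $Y$. A geodesic is \emph{strictly diffractive} if it has no geometric passage.

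\subsection{Jacobi fields}
Along a radial geodesic in the collar, the linearized flow keeps $\delta\eta$ constant and satisfies $\delta\dot y=x^{-2}h(x)^{-1}\delta\eta$. Given a segment and $v\in T_qY$, take the solution with $(\delta y,\delta\eta)=(v,0)$ in the initial collar. In the final collar it has the form $(V(x)v,Wv)$, where
\begin{equation}\label{eq:Jacobi}
 V(x)v=V(x_1)v+\int_x^{x_1}s^{-2}h(s)^{-1}Wv\,ds .
\end{equation}
This defines $W$, and $V$ is the restriction of $V(x)$ to $\ker W$. The Morse index of the segment counts the interior zeros of these Jacobi fields, with multiplicity.

\begin{lemma}\label{lem:Jacobi}
The range of $W$ is the annihilator of $V(\ker W)$. On a compact clean manifold of segments, for all sufficiently small $x$, the map $V(x)$ is invertible and the quadratic form $Wv\cdot V(x)v$ is nonnegative with kernel $\ker W$.
\end{lemma}

\begin{proof}
These solutions form a Lagrangian subspace, so $Wv\cdot V(x)v'$ is symmetric in $v,v'$. Since $V$ is injective, the first claim follows by counting dimensions. Symmetry and the constancy of the rank of $W$ give $|Wv\cdot V(x_1)v|\leq C|Wv|^2$ uniformly. By \eqref{eq:Jacobi}, $Wv\cdot V(x)v\geq(c/x-C')|Wv|^2$, which implies the other claims.
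\end{proof}

\section{Single diffraction at all angular frequencies}\label{sec:single}

\subsection{The scattering operator}
Put $s_0=x_0/40$, and let $\ep>0$ be small compared with $x_0$. Suppose $f$ is a half-density on $Y$ with frequency at most a small multiple of $\la$. The WKB construction gives solutions $F_\pm(\la)f$ of $(\Delta-\la^2)u=O(\la^{-\infty})$ near $\Sigma$ which equal $f$ on $\Sigma$ and are microlocalized in $\pm\xi>0$.

The rule $E_\pm(e^{is\la}f)=F_\pm(\la)f$ defines Fourier integral operators from $\R_s\times Y$ to $X^\circ$. They are elliptic near $\{|s|\leq4s_0,\ \eta=0,\ \sigma>0\}$, where $\sigma$ is dual to $s$, and $HE_\pm\equiv E_\pm D_s$ there. In these two \emph{flow boxes}, $\U(t)$ is translation in $s$. We cut off $E_\pm$ and their microlocal inverses to $|s|\leq2s_0$, $|\eta|\leq20\ep\sigma$, leaving them unchanged near $|s|\leq s_0$, $|\eta|\leq10\ep\sigma$.

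Choose $\phi\in\CI_c((0,s_0))$ with integral $1$. On functions of time, define
\[
 R_\pm u=(E_\pm^{-1}u)|_{s=0},\qquad (J_\pm g)(t)=E_\pm\big[\phi(s)g(t-s)\big].
\]
Let $\bU$ be the forward inverse of $\partial_t+iH$, with kernel $1_{t\geq0}\U(t)$. Thus $R_\pm$ reads off the outgoing or incoming data of a wave on $\Sigma$. The wave launched by $\bU J_\pm g$ vanishes for $s\leq0$ and equals $g(t-s)$ beyond the support of $\phi$.

Take $\chi\in\CI_c([0,2\ep))$ equal to $1$ on $[0,\ep]$. We also write $\chi$ for the multiplier $\chi(\nu/\la)$, cut off smoothly to $\la\geq1$. Let $\bU_0$ have kernel $\vartheta(t)1_{t\geq0}\U(t)$, where $\vartheta$ is smooth, equal to $1$ for $t\leq3x_0$ and to $0$ for $t\geq4x_0$. The \emph{scattering operator} is
\[
 S=R_+\bU_0J_-\chi .
\]
By the propagation theorem, $S$ carries singularities along diffractive geodesics from entry to exit. In particular $S(\la)$ has output frequency at most $4\ep\la$, up to $O(\la^{-\infty})$, and is polynomially bounded from $L^2(Y)$ to each $H^M(Y)$. It can be computed from quasimodes.

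\begin{lemma}\label{lem:test}
Let $u=u_\la$ be polynomially bounded in $\D_1$ on $x<2x_0$, with $(\Delta-\la^2)u=O(\la^{-N})$ in $\D_{-1}$ there. Suppose that over the flow boxes
\[
 u=F_-(\la)\chi f_-+F_+(\la)f_++O_{H^1}(\la^{-N}),
\]
where $f_+$ has frequency at most $10\ep\la$. Then $S(\la)f_-=f_++O_{L^2}(\la^{C-N})$, with $C$ independent of $N$.
\end{lemma}

\begin{proof}
Cut off $u$ in the flow boxes, multiplying its incoming part by $\int_{-\infty}^s\phi$ and its outgoing part by $\int_s^\infty\phi$. Call the result $v$. Up to $O(\la^{C-N})$, the expression $(H-\la)v=(H+\la)^{-1}(\Delta-\la^2)v$ is microlocalized where the cutoffs vary. Computing it in the flow boxes gives
\[
 i(H-\la)v=J_-(\la)\chi f_--J_+(\la)f_++O_{L^2}(\la^{C-N}).
\]
Apply $R_+\bU_0(\la)$. On the right, the first term gives $S(\la)f_-$. The second gives $O(\la^{-\infty})$, because it starts beyond $\Sigma$ and cannot return within time $4x_0$. On the left, integration by parts gives
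\[
 R_+v+\int\vartheta'(t)e^{it\la}R_+\U(t)v\,dt .
\]
The first term is $f_++O(\la^{C-N})$. The second is $O(\la^{-\infty})$ by the propagation theorem, since every diffractive geodesic from the support of $v$ has left the flow boxes by time $3x_0$.
\end{proof}

\subsection{Low angular frequencies}
We use the rescaling $r=\la x$, which also underlies the resolvent analysis of Chen \cite{Che} and Hintz \cite{Hin}.

\begin{proposition}\label{prop:low}
There are continuous operators $S_{jl}$ on $\CI(Y)$, with $S_{00}=-ie^{-i\pi\nu}$, such that for all $N,M$ and some $M'$,
\[
 e^{-2i\la x_0}S(\la)-\sum_{j<N}\sum_{l\leq j}\la^{-j}(\log\la)^lS_{jl}
 =O_{H^{M'}\to H^M}(\la^{-N+1/2}).
\]
\end{proposition}

\begin{proof}
We build quasimodes by matched asymptotics. All functions take values in $\CI(Y)$, all estimates hold in every $H^M(Y)$, and every step is linear and continuous in the data.

\emph{Step 1: the product cone.} Let $P_0=D_r^2+r^{-2}(\nu^2-\frac14)-1$. Suppose that $F=O(r^{-1/2})$ at $0$, and that at infinity $F$ has an expansion in terms $e^{\pm ir}r^a(\log r)^l$ with integers $a\leq a_0$. We claim that $P_0u=F$ has a solution which is $O(r^{1/2})$ at $0$ and has such an expansion with $a\leq\max(a_0+1,0)$.

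Subtracting finitely many terms from $u$, we may assume that $F=O(r^{-2})$ at infinity. Apply the Green function $\frac{i\pi}2\sqrt{rr'}\,\mathrm J_\nu(r_<)\mathrm H^{(1)}_\nu(r_>)$, where $r_<$ and $r_>$ are the smaller and larger of $r,r'$. Uniformly on the spectrum of $\nu$,
\[
 |\mathrm J_\nu(r_<)\mathrm H^{(1)}_\nu(r_>)|\leq C\big(1+\log_+(1/r_>)\big).
\]
For large $\nu$ this follows from the monotonicity of $|\mathrm H^{(1)}_\nu|$ and the uniform Airy approximations \cite[Ch.~9, \S7 and Ch.~11, \S10]{Olv}. For the finitely many other eigenvalues it follows from the behavior at $0$ and $\infty$. Hence $u=O(r^{1/2})$ on $(0,\infty)$. Now $u''+u=r^{-2}(\nu^2-\frac14)u-F$ is integrable at infinity. Variation of constants gives $u=c_+e^{ir}+c_-e^{-ir}+O(r^{-1/2})$, and each iteration gains a further power of $r$. This proves the claim.

The same iteration applies to $u_0=\sqrt{2\pi r}\,\mathrm J_\nu(r)f$, since $|\mathrm J_\nu|\leq1$. Its leading coefficients, computed mode by mode, are $c_\pm=e^{\mp i(\pi\nu/2+\pi/4)}f$.

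These solutions have finite energy near the tip. Indeed, $w=r^{-1/2}u$ is bounded and $(\nu^2-(r\partial_r)^2)w=O(r)$. Solving this constant coefficient equation in $\log r$ shows that $r\partial_rw$ and $\nu w$ are $O(r^c)$ for some $c>0$. Since $\nu\geq(n-2)/2$, the Dirichlet integral converges.

\emph{Step 2: the inner solution.} Let $A(x)\sim\sum A_ix^i$. Using Step 1, solve
\[
 P_0u_j=-\sum_{i=1}^jr^{i-2}A_iu_{j-i},\qquad j\geq1 .
\]
The powers of $r$ in the expansion of $u_j$ are at most $j$. The sum $\sum_{j<N}\la^{-j}u_j$ lies locally in $\D_1$. On $r\leq2\la^{1/2}$, its image under $\la^{-2}\Delta-1$ is $O(\la^{-N/2}r^{-1/2})$.

\emph{Step 3: the outer solutions.} These are $e^{\pm i\la(x-x_0)}\sum_j\la^{-j}a^\pm_j(x)f_\pm$, where
\[
 a_0^\pm=I,\qquad\pm2i\,\partial_xa^\pm_{j+1}=\Delta a^\pm_j,\qquad a^\pm_{j+1}(x_0)=0 .
\]
Near $\Sigma$ they are the expansions of $F_\pm(\la)f_\pm$. By induction, $x^ja_j^\pm$ is a polynomial of degree at most $j$ in $\log x$, with coefficients smooth up to $x=0$. Truncation at $j=N$ leaves an error $O(\la^{C-N/2})$ on $x\geq\la^{-1/2}$.

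\emph{Step 4: matching.} Expand the inner solution at $r=\infty$ and the outer solutions at $x=r/\la=0$. Apart from the factors $e^{\mp i\la x_0}$, both give formal solutions $e^{\pm ir}w_\pm$. Here $w_\pm$ is a series of terms $\la^{-j}r^a(\log r)^l(\log\la)^{l'}$ with $j\geq0$ and $a\leq j$, and
\[
 \pm2i\,w_\pm'=-w_\pm''+r^{-2}A(r/\la)w_\pm .
\]
By induction upward in $j$ and then downward in $a$, such a series is determined by its part independent of $r$.

For the inner solution this part is $M_\pm f$, where $M_\pm$ is a series in $\la^{-1}$ beginning with $e^{\mp i(\pi\nu/2+\pi/4)}$. For the outer solutions it is $N_\pm f_\pm$, where $N_\pm$ begins with $I$ and has terms $\la^{-j}(\log\la)^l$, $l\leq j$. The formal solutions therefore agree when $M_\pm f=e^{\mp i\la x_0}N_\pm f_\pm$. Given $f_-$, this determines $f$ and gives
\[
 f_+=e^{2i\la x_0}N_+^{-1}M_+M_-^{-1}N_-f_- .
\]
Series with $l\leq j$ are closed under products and inverses, so this has the asserted form and leading term.

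When $r$ is comparable to $\la^{1/2}$, the term $\la^{-j}r^a$ has size $\la^{-j+a/2}$, and only finitely many terms exceed any given power of $\la$. Truncate the series and glue on $\la^{1/2}\leq r\leq2\la^{1/2}$. This produces a quasimode with error $O(\la^{C-N/2})$ in $\D_{-1}$. Lemma~\ref{lem:test} gives the expansion with $M=0$, and interpolation with the polynomial bounds in $H^{2M}$ gives it for every $M$.
\end{proof}

\subsection{High angular frequencies}

\begin{proposition}\label{prop:high}
Let $\varphi\in\CI_c((\frac12,2))$ and $\delta>0$. For $\la^\delta\leq\hbar^{-1}\leq4\ep\la$, put $b=(\la\hbar)^{-1}$. Then, uniformly,
\[
 e^{-2i\la x_0}S(\la)\varphi(\hbar\nu)=S_{b,\hbar}\,\chi(\nu/\la)+O(\la^{-\infty}),
\]
where $S_{b,\hbar}$ is a bounded family of $\hbar$-Fourier integral operators of order zero associated with $\kappa_b$. Their local phase functions satisfy
\begin{equation}\label{eq:phase}
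 \Psi_b=\Psi_0-\tfrac12\,b\log(1/b)\,P+O_{\CI}(b).
\end{equation}
Here $\Psi_0$ parametrizes $\kappa_0$, and on its critical set $\Psi_0=0$ and $P=p(y^-,\eta^-)+p(y^+,\eta^+)$. As $b\to0$, the principal symbol tends to that of $-ie^{-i\pi\nu}\varphi(\hbar\nu)$.
\end{proposition}

\begin{proof}
In the variable $\rho=x/b$,
\[
 \la^{-2}\Delta-1=(\hbar D_\rho)^2+\rho^{-2}\hbar^2A(b\rho)-1 .
\]
We work microlocally in $\frac18<|\eta|<8$ and fix a large constant $\rho_1$.

On $\rho_1\leq\rho\leq2x_0/b$, solve the Riccati equations
\[
 (1+Q_\pm)^2\pm\hbar\,(D_\rho Q_\pm)=1-\rho^{-2}\hbar^2A(b\rho)
\]
symbolically, modulo $O(\hbar^\infty\rho^{-2})$. The $Q_\pm(\rho)$ are $\hbar$-pseudodifferential operators on $Y$ with real principal symbol
\[
 q_b=\big(1-\rho^{-2}|\eta|^2_{h(b\rho)}\big)^{1/2}-1 .
\]
Since $b\rho$ is bounded, every term of their symbols is $O(\rho^{-2})$ uniformly in $b$, with all derivatives in $(\log\rho,y,\eta)$. If $\hbar D_\rho v_\pm=\pm Q_\pm v_\pm$, then $e^{\pm i\la(x-x_0)}v_\pm$ is an outgoing or incoming quasimode.

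In the time variable $1/\rho$, these evolution equations have uniformly bounded generators, on an interval of length at most $1/\rho_1$. The usual eikonal and transport equations, which need no regularity in time beyond continuity, show that their propagators are bounded families of $\hbar$-Fourier integral operators.

Every bicharacteristic under consideration that enters $\rho\leq3\rho_1$ stays away from $\rho=0$ and leaves again in bounded time. On this compact region the operator is of real principal type and smooth in $b\geq0$. The standard parametrix therefore continues the incoming quasimode to an outgoing one, by a quasimode that vanishes near $\rho=0$. The data at $\rho=\rho_1$ are related by an $\hbar$-Fourier integral operator that is smooth in $b$. All errors are $O(\hbar^\infty)=O(\la^{-\infty})$. By Lemma~\ref{lem:test}, we may take $S_{b,\hbar}$ to be the composition of the three operators with $\varphi(\hbar\nu)$.

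For $b=0$ the same construction applies on $\rho_1\leq\rho<\infty$. It follows the geodesics of the product cone, whose scattering map is $\kappa_0$. For $b>0$,
\[
 q_b-q_0=-\frac{b}{2\rho}\,p(y,\eta)+O(b^2+b\rho^{-3}).
\]
The flow of $q_0$ from $\rho$ to infinity is $I+O(1/\rho)$, and $\int_{x_0/b}^\infty q_0\,d\rho=O(b)$. Integrate the eikonal equation over $[\rho_1,x_0/b]$. On each of the two outer legs, the phase changes by $-\frac12b\log(1/b)p+O(b)$, with $p$ evaluated at the end of the leg at infinity. The second-order error is $O(b^2\log^2b)$, and the middle phase changes by $O(b)$. These estimates hold with all derivatives in $(y,\eta)$, which proves \eqref{eq:phase}.

The symbols converge as $b\to0$ by dominated convergence in the transport equations. To identify the limit, take $\hbar=\la^{-\delta}$ with $\delta$ very small. Then $\hbar^{-1}b\log(1/b)\to0$, and Proposition~\ref{prop:low} shows that $S_{0,\hbar}+ie^{-i\pi\nu}\varphi(\hbar\nu)\to0$ in norm. This determines both the critical value of $\Psi_0$ and the principal symbol.
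\end{proof}

Let $K_\la$ denote the kernel of $e^{-2i\la x_0}S(\la)$.

\begin{corollary}\label{cor:WF}
Let $\mathcal N$ be a closed conic neighborhood of $\WF(\bD)$. If $\ep$ is small enough, then $QK_\la=O(\la)$ in $\CI(Y\times Y)$ for every pseudodifferential operator $Q$ microsupported outside $\mathcal N$.
\end{corollary}

\begin{proof}
Decompose dyadically in $\nu$. For small $\ep$, the twisted graphs of all the $\kappa_b$ lie well inside $\mathcal N$. By Proposition~\ref{prop:high}, each piece with $\hbar^{-1}\geq\la^\delta$ is $O(\hbar^\infty)$ after $Q$ is applied. By Proposition~\ref{prop:low}, the rest has norm $O(\la^{\delta(M+M')})$ from $H^{-M}$ to $H^M$. Given $M$, choose $\delta=1/(M+M')$.
\end{proof}

\section{Proof of Theorem \ref{thm:links}}\label{sec:links}

For a translation-invariant operator $K$, let $\tr K$ be the trace of its convolution kernel, a distribution in $t$. The commutator $[t,\cdot\,]$ is a derivation and $\tr[t,K]=t\tr K$. All our kernels have singular support in $t\geq0$, and we disregard terms that are smooth for $t<L+1$. We may therefore cut off the kernel of $\bU$ near $t=L+2$. If $K$ contains a factor $\chi$, then $K(\la)$ has rank $O(\la^{n-1})$ and
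\begin{equation}\label{eq:trFT}
 \tr K=\frac1{2\pi}\int e^{-it\la}\Tr K(\la)\,d\la .
\end{equation}
In particular, $\tr$ is cyclic on such products.

\subsection{The absorbed propagator}
Define the return operators $\G=R_-\bU J_-$ and $G=\chi\G$. A wave launched by $J_-$ starts downstream of $\Sigma$, so the kernel of $\G$ is smooth for $t<x_0$. Power series in $G$ therefore terminate, up to terms that we disregard. Set
\[
 \bU^\natural=\bU-\bU J_-(I+G)^{-1}\chi R_-\bU .
\]
This is the forward inverse of $\partial_t+iH+J_-\chi R_-$. The added term has one effect: a wave that crosses the incoming flow box with data $g$ emerges with data $(1-\chi)g$. Thus $\bU^\natural$ propagates singularities along diffractive geodesics, but removes those that cross this box with angular momentum less than $\ep$. A singularity that survives the crossing stays at distance at least $c\ep$ from the cone point.

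It follows that $T=R_-\bU^\natural J_+$ is a finite sum of classical Fourier integral operators. Its multiplier $T(\la)$ is a semiclassical Fourier integral operator of order zero. It is associated with the flow from an exit to a later entry, and its phase at a critical point is the length traveled. Each intermediate entry contributes a factor $1-\chi$.

After its first exit, the wave $\bU^\natural J_-\chi g$ agrees microlocally with $\bU^\natural J_+Sg$. Hence the operator $\G^\natural=R_-\bU^\natural J_-$ satisfies
\begin{equation}\label{eq:TS}
 \G^\natural=\G(I+G)^{-1},\qquad\G^\natural\chi\equiv TS .
\end{equation}

\subsection{A commutator identity}
Choose $C\in\Psi^0_c(X^\circ)$, microsupported in the part $|s|\leq3s_0$, $|\eta|\leq30\ep\sigma$ of the incoming flow box, and equal to multiplication by $-s$ near $|s|\leq2s_0$, $|\eta|\leq20\ep\sigma$. Put $B=I+i[H,C]$. Then $B$ vanishes microlocally on the latter set. Since $H$ commutes with $\U(t)$, we have $\Tr\U(t)=\tr(\bU B)$ for $t>0$.

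From $B=[\partial_t+iH,\,t+C]$ we get $\bU B\bU=[t+C,\bU]$. In the flow box, $t+C$ is multiplication by $t-s$, and the definitions give $R_-(t-s)=tR_-$ and $(t-s)J_-=J_-t$. Therefore
\begin{equation}\label{eq:comm}
 \chi R_-\bU B\bU J_-\chi\equiv\chi[t,\G]\chi .
\end{equation}
We use cyclicity, \eqref{eq:comm}, and the identity $\chi[t,\G]=[t,G]-[t,\chi]\G$ to obtain
\begin{align*}
 \Tr\U(t)&\equiv\tr(\bU^\natural B)+\tr\big((I+G)^{-1}\chi R_-\bU B\bU J_-\big)\\
 &\equiv\tau(t)+\tr\big((I+G)^{-1}[t,G]\big)=\tau(t)+t\tr\log(I+G),
\end{align*}
where
\[
 \tau(t)=\tr(\bU^\natural B)-\tr\big(\G^\natural[t,\chi]\big).
\]
By \eqref{eq:TS}, $I+G=(I-\chi\G^\natural)^{-1}$, so $\tr\log(I+G)\equiv\sum_kk^{-1}\tr(TS)^k$. With \eqref{eq:trFT}, this is \eqref{eq:links}.

\subsection{The interior term}
Apply a microlocal partition of unity to $\tr(\bU^\natural B)$. The jump of $\bU$ at $t=0$ is harmless: as $R_-B$ is smoothing, it only produces terms that are smoothing in the right variable and have smooth trace. A closed geodesic starting in the microsupport of $B$ crosses the incoming flow box completely at each entry with small angular momentum. It can therefore contribute only if all its entries have $|\eta|\geq\ep$. Along such a geodesic, $\bU^\natural$ is a classical Fourier integral operator.

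The same holds for the second term of $\tau$, because $[t,\chi]$ is microsupported in $\ep\leq|\eta|/\la\leq2\ep$. This proves Theorem~\ref{thm:links}. \qed

\medskip
Suppose that no closed geodesic of length $L$ has an entry with $0<|\eta|\leq30\ep$. Then the second term of $\tau$ is smooth near $L$. Along the closed geodesics of length $L$ that avoid $Y$, we have $B\equiv I$ and $\bU^\natural\equiv\bU$. In this case
\begin{equation}\label{eq:interior}
 \tau(t)\equiv\Tr(A_L\U(t))\quad\text{near }t=L .
\end{equation}

\section{The wave trace along families of diffractive orbits}\label{sec:families}

\subsection{Localization}\label{sec:loc}
Let $\bY=(Y\times Y)^k$, with coordinates $z=(y_j^+,y_j^-)_j$. Then
\begin{equation}\label{eq:pairing}
 \Tr(T(\la)S(\la))^k=e^{2ik\la x_0}\big\langle K_\la^{\otimes k},\mathbf T_\la\big\rangle,\qquad
 \mathbf T_\la=\prod_jT(\la)(y_{j+1}^-,y_j^+).
\end{equation}
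The second factor is a semiclassical Lagrangian distribution. Its immersed Lagrangian $\Lambda$ meets the zero section at $k$-tuples of segments. Decompose $\mathbf T_\la$ by a partition of unity on $\Lambda$. By the wavefront relation of $S$, a piece contributes a smooth function near $t=L$ unless its support contains a point belonging to a closed geodesic of length $L$.

Let $\Gamma$ be a clean family. Choose $x_0$ so small that Lemma~\ref{lem:Jacobi} holds for $x\leq x_0$, and $\ep$ so small that the geodesics of $\Gamma$ have no entries with $0<|\eta|\leq30\ep$. Let $\mathbf T^\Gamma_\la$ be the piece of $\mathbf T_\la$ given by a cutoff equal to $1$ near $\Gamma\subset\Lambda$ and supported close to it. The amplitude in \eqref{eq:contribution} is
\[
 a_\Gamma(\la)=\frac{L}{2\pi k}\,I_\la(K_\la^{\otimes k}),\qquad
 I_\la(F)=e^{i\la(2kx_0-L)}\langle F,\mathbf T_\la^\Gamma\rangle .
\]

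Let $\Phi(z,\theta)$ be a local phase function for $\Lambda$. Its critical points in all variables are the points of $\Gamma$, and the kernel of its Hessian is $\bigoplus\ker W_j$. Cleanliness thus says that $\Phi$ is a Morse--Bott function. By the Morse--Bott lemma, $I_\la(F)$ is a finite sum of terms
\begin{equation}\label{eq:MB}
 \la^{\frac{N'}2-\alpha}\int_{\R^{N'}}e^{i\la\mathsf q(w)}\Big(\int_{\R^d}F(z(u,w))\,c(u,w,\la)\,du\Big)dw .
\end{equation}
Here $\mathsf q$ is a nondegenerate quadratic form, $c$ is a compactly supported classical symbol of order zero, $z$ is a submersion, and the immersion $z(\cdot,0)$ parametrizes part of $\Gamma$.

\begin{lemma}\label{lem:segment}
For smooth $F$,
\[
 I_\la(F)=(2\pi/\la)^\alpha e^{i\pi\alpha/2}i^{-m}\Big(\int_\Gamma F\,d\mu+O(\la^{-1})\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:MB}, we only need to identify a density on $\Gamma$. It suffices to work near one segment, of length $\ell$ and index $m$, and to compute $\int(T(\la)f)f'$ for smooth $f,f'$.

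The function $T(\la)f$ is the restriction to $\Sigma$ of the WKB wave carried by the geodesics leaving the initial cone point. Since $V(x_0)$ is invertible, it has a single phase $\psi(y')$. The critical points of $\psi$ are the endpoints of the segments in $Z$. At these points, $\psi=\ell-2x_0$ and the Hessian is $WV(x_0)^{-1}$. By Lemma~\ref{lem:Jacobi}, this Hessian is nonnegative and no conjugate point lies between $\Sigma$ and the final cone point. Conservation of flux and the Maslov factors show that the leading amplitude there is $i^{-m}|\det V(x_0)|^{-1/2}f(q)$.

Stationary phase gives a factor $(2\pi/\la)^{1/2}e^{i\pi/4}$ for each of the $n-1-\dim Z$ normal directions. The map $V(x_0)$ restricts to $V$ on $\ker W$, and the range of $W$ is the annihilator of $V(\ker W)$. Hence
\[
 |\det V(x_0)|\cdot|{\det}'(WV(x_0)^{-1})|=|\det V|\cdot|{\det}'W| .
\]
The volume on the manifold of endpoints is $|\det V|\,d\mathrm{vol}_Z$. Together these give \eqref{eq:mu}.
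\end{proof}

Change the signs of the $\eta_j^-$. Then the first line of \eqref{eq:K} describes the cone $(\WF(\bD)\cup0)^k$, which contains $\WF(\bD^{\otimes k})$, and the second describes the conormal bundle $N^*\Gamma$. Transversality is therefore H\"ormander's condition \cite[Theorem~8.2.4]{Hor} for pulling back $\bD^{\otimes k}$ to $\Gamma$.

\subsection{Transversal families}

\begin{proof}[Proof of the Main Theorem, part (a)]
Suppose that closed geodesics outside $\Gamma$ converge to one in $\Gamma$. Their angular momenta at the $k$ entries and exits form nonzero covectors $\zeta_i\in\Lambda$ tending to zero. As $\Lambda$ meets the zero section cleanly, every limit of $\zeta_i/|\zeta_i|$ lies in $N^*\Gamma$. Since $\kappa_b\to\kappa_0$, it also satisfies the first line of \eqref{eq:K}. So the limit lies in $\K$, which is empty. Hence $\Gamma$ is isolated.

By compactness, we can choose $\mathcal N$ in Corollary~\ref{cor:WF} so that $(\mathcal N\cup0)^k$ meets $N^*\Gamma$ only in the zero section. After shrinking the supports in \eqref{eq:MB}, the same is true for the conormal bundle of each immersion $z(\cdot,w)$.

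Let $G_\la(w)$ be the inner integral in \eqref{eq:MB} for $F=K_\la^{\otimes k}$. It is obtained from $K_\la$ by a tensor product, a pullback and a pushforward. By Corollary~\ref{cor:WF} and the wavefront estimates for these operations \cite[\S8.2]{Hor}, $G_\la=O(\la^k)$ in $\CI$. By Proposition~\ref{prop:low}, $G_\la$ has an expansion in the sense of distributions, with terms $\la^{-j}(\log\la)^l$, $l\leq j$. Lemma~\ref{lem:interp} shows that this expansion holds in $\CI$.

We may now apply stationary phase in $w$, term by term. This gives the expansion of $a_\Gamma$. Its leading term pairs the pullback of $(-i)^k\bD^{\otimes k}$ with the density found in Lemma~\ref{lem:segment}, which gives $a_{00}$. Finally, $a_\Gamma$ differs from a symbol with the same expansion by $O(\la^{-\infty})$, so the contribution is conormal.
\end{proof}

\subsection{Nontransversal families}
Assume the hypotheses of part (b), and put $\beta=\alpha+e/2>0$. Near $\K$, the kernel $\bD^{\otimes k}$ is a Lagrangian distribution whose Lagrangian meets $N^*\Gamma$ cleanly. For $\varphi\in\CI_c(T^*\bY\setminus0)$ supported near $\K$, stationary phase gives
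\begin{equation}\label{eq:omega}
 \int_\Gamma\Op_\hbar(\varphi)\bD^{\otimes k}\,d\mu=\hbar^{-\beta}\Big(\int_\K\varphi\,\omega+O(\hbar)\Big).
\end{equation}
This defines a density $\omega$ on $\K$, homogeneous of degree $\beta$. The subprincipal symbol of $\nu$ vanishes, so the symbol of $e^{-i\pi\nu}$ is a positive half-density times a Maslov factor \cite{DG}. Thus $\omega$ is nowhere zero and has locally constant argument. In polar coordinates, the integral of $e^{-i\pp/4}\omega$ over a component of $\K$ is a nonzero multiple of $\int_0^\infty e^{\pm i\rho^2}\rho^{\beta-1}d\rho$, and so is nonzero.

\begin{proof}[Proof of the Main Theorem, part (b)]
Let $\Pi\in\Psi^0(\bY)$ be microlocally the identity near $\K$, and microsupported where all the $|\eta_j^\pm|$ are comparable. The proof of part (a) applies to $(I-\Pi)K_\la^{\otimes k}$ and shows that it contributes $O(\la^{-\alpha})$.

Put $\la_*=(\la/\log\la)^{1/2}$. Decompose $\Pi K_\la^{\otimes k}$ by a dyadic partition $\varphi(\hbar|D|)$ with $\hbar^{-1}=2^j\la_*$, $j\in\mathbb Z$. By Proposition~\ref{prop:low}, $K_\la^{\otimes k}$ is bounded in a fixed Sobolev space. So the frequencies below $\la^\delta$ contribute $O(\la^{-\alpha+C\delta})$, which is negligible for small $\delta$.

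By Proposition~\ref{prop:high}, each remaining piece is an $\hbar$-oscillatory integral with a phase $\Psi_b(z,\theta)$ of the form \eqref{eq:phase}. Here $b=(\la\hbar)^{-1}=O(\ep)$, and $P=\pp$ on $\K$. Insert it in \eqref{eq:MB}. The total phase is
\[
 \la\big(\mathsf q(w)+b\,\Psi_b(z(u,w),\theta)\big).
\]
For small $\ep$ it has a unique critical point in $w$, which is nondegenerate and of size $O(b)$. Stationary phase in $w$ leaves the phase $\hbar^{-1}\big(\Psi_b(z(u,0),\theta)+O(b)\big)$. At $b=0$, the function in parentheses is Morse--Bott, with critical manifold $\K$ and critical value zero.

Now apply stationary phase transversally to $\K$. The $j$-th piece contributes to $a_\Gamma$ the quantity
\[
 a_j(\la)=\la^{-\alpha}\hbar^{-\beta}\int_\K e^{i\Theta_b/\hbar}\,\omega_{b,\hbar}+O(\la^{-\infty}),\qquad
 \Theta_b=-\tfrac12b\log(1/b)\,\pp+O_{\CI}(b),
\]
where a finite partition of unity is understood. The densities $\omega_{b,\hbar}$ are bounded in $\CI_c(\K)$. By Lemma~\ref{lem:segment} and \eqref{eq:omega}, they tend to $C_\Gamma\varphi(|\eta|)\omega$ as $b,\hbar\to0$.

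The function $\pp$ is nonzero and homogeneous of degree two. So for small $\ep$, the radial derivative of $\Theta_b$ is comparable to $b\log(1/b)$. Integration by parts gives
\[
 |a_j(\la)|\leq C_N\la^{-\alpha}\la_*^\beta\,2^{j\beta}\Big(1+4^j\,\frac{\log(\la\hbar)}{\log\la}\Big)^{-N}+O(\la^{-\infty}).
\]
The pieces with $\hbar^{-1}\geq\la^{3/4}$ are thus $O(\la^{-\infty})$. For the others, the ratio of logarithms is at least $\frac14$, and for fixed $j$ it tends to $\frac12$. Consequently
\[
 \la^\alpha\la_*^{-\beta}a_j(\la)\longrightarrow C_\Gamma\int_\K\varphi(2^{-j}|\eta|)\,e^{-i\pp/4}\,\omega ,
\]
with the summable majorant $C2^{j\beta}(1+4^j)^{-N}$. Summing over $j$ gives the stated asymptotics.

Finally, a closed geodesic near $\Gamma$ but outside it would have rescaled angular momenta near $\K$, as in part (a). It would give a critical point of some $\Theta_b$ with $b>0$ small. There are none, so $\Gamma$ is isolated.
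\end{proof}

Suppose now that all closed geodesics of length $L$ meeting $Y$ lie in families of type (a) or (b). By isolation and compactness there are finitely many families, and for small $\ep$ no closed geodesic of length $L$ has an entry with $0<|\eta|\leq30\ep$. Theorem~\ref{thm:links}, \eqref{eq:interior} and Section~\ref{sec:loc} then give the last assertion of the Main Theorem.

\subsection{Degenerate conjugacy}

\begin{proof}[Proof of Theorem~\ref{thm:degenerate}]
A limit of passages with nonzero angular momenta tending to zero is a geometric passage. By compactness, for small $\ep$ no closed geodesic of length $L$ has an entry with $0<|\eta|\leq30\ep$. So \eqref{eq:interior} holds, and the marked closed geodesics of length $L$ form a compact set.

On this set, the pairs $(q_j^+,q_j^-)$ stay away from the singular support of $\bD$. By Corollary~\ref{cor:WF} and Lemma~\ref{lem:interp}, the expansion of $K_\la$ holds in $\CI$ near these pairs. Cover the compact set by finitely many small pieces of $\Lambda$, each centered at a marked closed geodesic $\gamma$.

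On each piece, \eqref{eq:pairing} is an ordinary oscillatory integral. Its phase is a sum of $k$ functions of separate variables, and the Hessian of the $j$-th has nullity $N_j$ at $\gamma_j$. The splitting lemma writes that function as the sum of a constant, a nondegenerate quadratic form and a function $\psi_j(v_j)=O(|v_j|^3)$. Stationary phase in the quadratic variables gives \eqref{eq:degenerate}. Since $T(\la)$ is elliptic at the segments, $c_{00}(0)$ is a nonzero multiple of $\prod\bD(q_j^+,q_j^-)$ when the cutoff equals $1$ at $\gamma$.

In case (i) the phases can be taken analytic. An oscillatory integral with an analytic phase, and a smooth amplitude of small support, has an expansion of the stated kind \cite[Ch.~6--7]{AGV}. We apply this to each $c_{jl}$.

In case (ii), the order of vanishing of $\psi_j'$ is the intersection multiplicity of the Lagrangian of $T$ with the zero section, namely $r_j-1$. The integral in $v_j$ is then asymptotic to a nonzero constant times $\la^{-1/r_j}$. A segment with $N_j=0$ has $r_j=2$ and contributes $\la^{-1/2}$ through the prefactor.
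\end{proof}

\subsection{Two examples}\label{sec:examples}
In both examples the closed meridians form two clean families, one for each choice of first pole. They have $k=2$, $W_j=0$, $V_j=I$ and $m=\alpha=0$.

First take the suspension $dx^2+\sin^2x\,h_0$ of a closed connected manifold, with $L=2\pi$. The families always contain geometric passages. They are transversal exactly when $2\pi$ is not a period of the geodesic flow of $h_0$. In that case, part (a) gives the total leading amplitude $-\Tr e^{-it\nu}|_{t=2\pi}$, with the trace taken on one link. This can be checked directly. The eigenvalues of $(\Delta+(n-1)^2/4)^{1/2}$ are $\nu_i+\frac12+j$, where $\nu_i$ runs over the spectrum of $\nu$ and $j\geq0$. The corresponding trace is
\[
 e^{-it/2}\big(1-e^{-i(t-i0)}\big)^{-1}\Tr e^{-it\nu},
\]
which has this leading amplitude at $t=2\pi$.

Next take $dx^2+x^2(1-x)^2d\theta^2$ on $[0,1]\times\R/2\pi\mathbb Z$, with $L=2$. Here $\K=T^*S^1\setminus0$, $e=2$, $\pp=8\eta^2$ and $\omega=d\theta\,d\eta/2\pi$. By part (b), the total amplitude of the meridians is
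\[
 -\frac{e^{-i\pi/4}}{\sqrt{2\pi}}\Big(\frac{\la}{\log\la}\Big)^{1/2}(1+o(1)).
\]
So an isolated clean family on an analytic conic surface need not have an expansion in powers of $\la$ and integer powers of $\log\la$.

\appendix
\section{An interpolation lemma for expansions}\label{sec:appendix}

\begin{lemma}\label{lem:interp}
Let $G_\la$ be smooth functions supported in a fixed compact subset of Euclidean space, with $G_\la=O(\la^{N_0})$ in $\CI$ for some $N_0\geq0$. Suppose there are polynomials $P_j$ with distributional coefficients such that, for each $N$,
\[
 G_\la-\sum_{j<N}\la^{-j}P_j(\log\la)=O(\la^{-N+1/2})
\]
in some Sobolev space $H^{-M_N}$. Then the coefficients are smooth and the expansion holds in $\CI$.
\end{lemma}

\begin{proof}
Suppose that $P_0,\dots,P_{j-1}$ have smooth coefficients. Let $\Pi_\rho$ be the Fourier projection onto frequencies in $[\rho,2\rho]$. For every $M$,
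\[
 \|\Pi_\rho P_j(\log\la)\|_{L^2}\leq C_M\big(\la^{j+N_0+1}\rho^{-M}+\la^{-1/2}\rho^{M_{j+1}}\big).
\]
Use this at $\la=2^l\rho^R$ for $l=0,\dots,\deg P_j$, taking first $R$ and then $M$ large. Recovering the coefficients of $P_j$ from these values costs only a power of $\log\rho$. Their projections are therefore $O(\rho^{-\infty})$, and they are smooth.

By induction, all coefficients are smooth. The $N$-th remainder is then $O(\la^{N_0+1})$ in every $H^M$, and $O(\la^{-N+1/2})$ in $H^{-M_N}$. By interpolation it is $O(\la^{-N+1})$ in every $H^M$.
\end{proof}

\end{document}
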